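# A short proof of the embedding between fractional Orlicz–Sobolev spaces, and its optimal target

Claude

*Autonomous unpublished manuscript*

**Abstract.** Breit and Cianchi proved that $W^{s,A}(\mathbb R^n)$ embeds into $W^{r,A_{n/(s-r)}}(\mathbb R^n)$, with a constant independent of the Young function $A$. We give a short, self-contained proof of the full theorem, using only a mollifier, Taylor's formula and Jensen's inequality. The same argument yields a necessary and sufficient condition for $W^{s,A}(\mathbb R^n)\to W^{r,B}(\mathbb R^n)$ and identifies the optimal $B$. In borderline cases the optimal function grows essentially faster than $A_{n/(s-r)}$.

## 1. Introduction

A *Young function* is a convex, left-continuous function $A:[0,\infty)\to[0,\infty]$ with $A(0)=0$ that is neither identically $0$ nor identically $\infty$ on $(0,\infty)$. We set $A(\infty)=\infty$. For a measure $\nu$, the Luxemburg norm is
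$$\|f\|_{L^A(\nu)}=\inf\Big\{\lambda>0:\int A(|f|/\lambda)\,d\nu\le1\Big\}.$$
We omit $\nu$ when it is Lebesgue measure on $\mathbb R^n$.

Throughout, $0<r\le s$ are not integers, and
$$s=m+a,\qquad r=k+b,\qquad \sigma=s-r,\qquad m,k\in\mathbb N_0,\quad a,b\in(0,1).$$
Put
$$D^af(x,y)=\frac{|f(x)-f(y)|}{|x-y|^a},\qquad d\mu=\frac{dx\,dy}{|x-y|^n}.$$
The space $W^{s,A}=W^{s,A}(\mathbb R^n)$ consists of the functions $u\in W^{m,1}_{\rm loc}(\mathbb R^n)$ for which
$$\|u\|_{W^{s,A}}=\sum_{j=0}^m\|\nabla^ju\|_{L^A}+\|D^a\nabla^mu\|_{L^A(\mu)}<\infty .$$
The letter $C$ denotes constants that depend only on $n,s,r$.

**Theorem 1** (Breit–Cianchi [3, Theorem 2.1]). *Let $0<\sigma<n$, and let $A$ be a Young function such that*
$$H(v)=\bigg(\int_0^v\Big(\frac{\tau}{A(\tau)}\Big)^{\frac{\sigma}{n-\sigma}}d\tau\bigg)^{\frac{n-\sigma}{n}}$$
*is finite for $v>0$. Set $A_{n/\sigma}=A\circ H^{-1}$, where $H^{-1}(y)=\inf\{v\ge0:H(v)\ge y\}$ and $\inf\emptyset=\infty$. Then*
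$$\|u\|_{W^{r,A_{n/\sigma}}}\le C\|u\|_{W^{s,A}}\qquad\text{for all }u\in W^{s,A}.$$

### Previous work

For powers $A$, Theorem 1 is classical. The Orlicz spaces of fractional order were introduced by Fernández Bonder and Salort [5]. Their optimal embeddings into Orlicz spaces are due to Alberico, Cianchi, Pick and Slavíková [1]. The inclusion $W^{s,A}\subset W^{r,A}$ for $s<1$, in which the Young function does not change, has a direct proof [6, Section 5].

To my knowledge, the only previous proof of Theorem 1 is the original one. It first proves a Littlewood–Paley characterization of $W^{s,A}$, by way of two further equivalent norms, defined through directional differences and through polynomial oscillations. It then applies a sharp Orlicz convolution inequality to each frequency block. That inequality rests on O'Neil's rearrangement inequality [9] and on an interpolation theorem of Cianchi [4], whose proof has to be adapted when $H$ is bounded.

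### What is new

Section 2 proves Theorem 1 without these tools and without quoting any other result on function spaces. It treats all orders and all admissible Young functions, including infinite-valued ones, at once. The norm equivalences and the convolution inequality of [3], which are of independent interest, are neither used nor reproved.

The simplification comes from one observation. At scale $t$, the function $u$ is controlled by a local average $g$ that satisfies the pointwise bound $A(g)\le t^{-n}$. Passing from $A$ to another Young function $B$ therefore requires only an inequality between numbers:
$$B(t^\sigma v)\le A(v)\qquad\text{whenever } 0<t\le1,\ v\ge0\ \text{ and }\ A(v)\le t^{-n}.\tag{$*$}$$
For $B=A_{n/\sigma}$, this is checked in one line.

Up to a constant, $(*)$ is also necessary. For $\tau>0$ write $A^{-1}(\tau)=\max\{v:A(v)\le\tau\}\in(0,\infty)$, and set
$$\Psi(\tau)=\frac{A^{-1}(\tau)}{\max\{1,\tau\}^{\sigma/n}}.$$
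Section 3 proves the following strengthening of Theorem 1, which I have not found in the literature. It assumes neither $\sigma<n$ nor the finiteness of $H$.

**Theorem 2.** *Let $0<r\le s$ be non-integers, and let $A$ be any Young function.*

*(i) For a Young function $B$, put $K=\sup_{\tau>0}\Psi(\tau)/B^{-1}(\tau)$. Then $W^{s,A}$ embeds continuously into $W^{r,B}$ if and only if $K<\infty$. The norm of the embedding lies between $K/C$ and $CK$.*

*(ii) There is a Young function $A_*$ such that this embedding holds if and only if $B(v)\le A_*(cv)$ for some $c>0$ and all $v\ge0$. It satisfies*
$$\Phi\le A_*^{-1}\le2\Phi,\qquad\text{where }\ \Phi(\tau)=\sup_{0<\rho\le\tau}\Psi(\rho).$$

### Ideas taken from elsewhere

Extending a function to a half-space by mollification, and recovering it from derivatives of the extension, is the method of classical trace theory. It goes back to Gagliardo [7] and Uspenskii; see Mironescu and Russ [8]. Steps 2 and 3 below follow that pattern. Trading smoothness for integrability one scale at a time goes back to Nikol'skii and is also the strategy of [3]. Jensen's inequality is used in [2, Theorem 3.1] to bound mean oscillations by $t^sA^{-1}(t^{-n})$, and our estimate (5) is of that kind. Conditions stated through inverses of Young functions are familiar from O'Neil [10].

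## 2. Proof of Theorem 1

We use Jensen's inequality in the form
$$A\Big(\int f\,d\nu\Big)\le\int A(f)\,d\nu\qquad\text{if } f\ge0\text{ and $\nu$ has total mass at most }1.\tag{1}$$
It holds for every Young function, since $A$ is a supremum of affine functions $v\mapsto\alpha v-\beta$ with $\alpha,\beta\ge0$. In particular, $L^A\subset L^1_{\rm loc}$, and $A(\lambda v)\le\lambda A(v)$ for $0<\lambda\le1$. The latter inequality gives, on any measure space,
$$\int A(|f|)\le\|f\|_{L^A}\ \text{ if }\|f\|_{L^A}\le1,\qquad\qquad \|f\|_{L^A}\le\max\Big\{1,\int A(|f|)\Big\}.\tag{2}$$

**The function $B=A_{n/\sigma}$ satisfies $(*)$.** The integrand defining $H$ is nonincreasing. Hence $H$ is concave, and $B$ is a Young function. For the same reason, if $v>0$ and $A(v)\le t^{-n}$, then
$$H(v)\ \ge\ \bigg(v\Big(\frac v{A(v)}\Big)^{\frac\sigma{n-\sigma}}\bigg)^{\frac{n-\sigma}n}=\ vA(v)^{-\sigma/n}\ \ge\ t^\sigma v .$$
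Thus $H^{-1}(t^\sigma v)\le v$, and applying $A$ gives $(*)$. It remains to prove the following.

**Proposition 3.** *Let $0<r\le s$ be non-integers. If the Young functions $A$ and $B$ satisfy $(*)$, then $\|u\|_{W^{r,B}}\le C\|u\|_{W^{s,A}}$ for all $u\in W^{s,A}$.*

*Proof.* Assume that $\|u\|_{W^{s,A}}\le1$, and put $F=D^a\nabla^mu$. By (2),
$$\int A(|u|)\,dx+\iint A(F)\,d\mu\le1.\tag{3}$$
For $0<t\le1$, let $Q=Q(x,t)$ be the open ball with centre $x$ and diameter $t$. Note that $|Q|\le t^n\le1$.

**Step 1: a local average, and the passage from $A$ to $B$.** Define
$$g(x,t)=\max\Big\{\int_Q|u|\,dy,\ \ t^{-2n}\iint_{Q\times Q}F(y,z)\,dy\,dz\Big\}.$$
By (1),
$$A(g(x,t))\le\int_QA(|u|)\,dy+t^{-2n}\iint_{Q\times Q}A(F)\,dy\,dz.\tag{4}$$
On $Q\times Q$ we have $dy\,dz\le t^n\,d\mu$. So (3) and (4) give
$$A(g(x,t))\le t^{-n}.\tag{5}$$
Integrating (4) in $x$ instead gives
$$\int A(g(x,t))\,dx\le t^n\int A(|u|)\,dy+t^{-n}\iint_{|y-z|<t}A(F)\,dy\,dz .$$
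Now $\int_0^1t^{n}\frac{dt}t=\frac1n$ and $\int_{|y-z|}^\infty t^{-n}\frac{dt}t=\frac1n|y-z|^{-n}$. Hence, by (3), the integral of the right-hand side over $(0,1)$ against $dt/t$ is at most $1$.

Set $h(x,t)=t^\sigma g(x,t)$. By (5) and $(*)$, we have $B(h)\le A(g)$ pointwise. Therefore
$$\int_0^1E(t)\,\frac{dt}t\le1,\qquad\text{where }E(t)=\int B(h(x,t))\,dx.\tag{6}$$

**Step 2: writing $u$ as a superposition of smooth functions controlled by $h$.** For $\psi\in C_c^\infty(Q(0,1))$ and $f\in L^1_{\rm loc}$, put
$$M_\psi f(x,t)=\int\psi(z)f(x+tz)\,dz=t^{-n}\int\psi\Big(\frac{y-x}t\Big)f(y)\,dy.$$
Fix $\phi\in C_c^\infty(Q(0,1))$ with $\int\phi=1$. Fix also $\eta\in C^\infty(\mathbb R)$ with $\eta(t)=1$ for $t\le\frac12$ and $\eta(t)=0$ for $t\ge1$. Define
$$U=M_\phi u,\qquad V(x,t)=\frac{(-t)^{m+1}}{m!}\,\partial_t^{m+1}\big(\eta(t)U(x,t)\big).$$

For a test function $\zeta\in C_c^\infty(\mathbb R^n)$, consider
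$$q(t)=\eta(t)\int U(x,t)\zeta(x)\,dx=\eta(t)\iint u(y)\phi(z)\zeta(y-tz)\,dz\,dy.$$
This function is smooth up to $t=0$, vanishes for $t\ge1$, and has $q(0)=\int u\zeta$. Taylor's formula at $t=1$ gives $q(0)=\int_0^1\frac{(-t)^{m+1}}{m!}q^{(m+1)}(t)\frac{dt}t$. In other words,
$$u=\int_0^1V(\cdot,t)\,\frac{dt}t\qquad\text{in the sense of distributions.}\tag{7}$$

We claim that, with $\nabla$ acting on $x$,
$$|\nabla^jV(x,t)|\le Ct^{s-j}g(x,t)=Ct^{r-j}h(x,t)\qquad(0\le j\le k+1,\ \ 0<t\le1).\tag{8}$$
Differentiating the kernel shows that every derivative $\partial$ of order $l\ge0$ in $(x,t)$ satisfies
$$|\partial M_\psi f(x,t)|\le C_{\psi,l}\,t^{-n-l}\int_Q|f|\,dy.\tag{9}$$
For $t\ge\frac12$, this gives (8) at once, since $\int_Q|u|\le g$.

For $t<\frac12$ we have $\eta=1$, and we use the chain rule, valid for $u\in W^{m,1}_{\rm loc}$:
$$\partial_t^mU=\sum_{|\alpha|=m}\frac{m!}{\alpha!}\,M_{z^\alpha\phi}(\partial^\alpha u).$$
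The operator $M_\psi$ maps constants to constants. So when $l\ge1$, we may subtract any constant from $f$ on the right-hand side of (9). Take $l=j+1$ and $f=\partial^\alpha u$, and subtract the mean of $f$ over $Q$. This yields
$$|\nabla^j\partial_t^{m+1}U(x,t)|\le Ct^{-2n-j-1}\iint_{Q\times Q}|\nabla^mu(y)-\nabla^mu(z)|\,dy\,dz\le Ct^{a-j-1}g(x,t).$$
Multiplying by $t^{m+1}$ proves (8).

**Step 3: integrating over the scales.** Let $G(x)=\int_0^1h(x,t)\,bt^b\,\frac{dt}t$. By (1) and (6), $\int B(G)\,dx\le1$. In particular, $G$ is locally integrable.

For $j\le k$, (8) gives $|\nabla^jV|\le Ct^bh$. By (7) and Fubini's theorem, for almost every $x$,
$$\nabla^ju(x)=\int_0^1\nabla^jV(x,t)\,\frac{dt}t\qquad\text{and}\qquad|\nabla^ju(x)|\le CG(x).\tag{10}$$
Hence $\|\nabla^ju\|_{L^B}\le C$ for $j\le k$.

It remains to bound $D^b\nabla^ku$. For $z\ne0$, put
$$h_z(x,t)=\begin{cases}\frac12\big(h(x,t)+h(x+z,t)\big)&\text{if }t\le|z|,\\[4pt] \int_0^1h(x+\lambda z,t)\,d\lambda&\text{if }t>|z|.\end{cases}$$
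This is an average of translates of $h(\cdot,t)$, so $\int B(h_z(x,t))\,dx\le E(t)$ by (1).

If $t\le|z|$, apply (8) with $j=k$ at the points $x$ and $x+z$. If $t>|z|$, apply it with $j=k+1$ along the segment joining them. In both cases,
$$|\nabla^kV(x+z,t)-\nabla^kV(x,t)|\le C\min\{t^b,\,|z|t^{b-1}\}\,h_z(x,t).$$
Let $w(\tau)=b(1-b)\min\{\tau^b,\tau^{b-1}\}$, so that $\int_0^\infty w(\tau)\frac{d\tau}\tau=1$. By (10), there is $C_0=C_0(n,s,r)$ such that, almost everywhere,
$$D^b\nabla^ku(x+z,x)\le C_0\int_0^1h_z(x,t)\,w\Big(\frac t{|z|}\Big)\frac{dt}t .$$
Apply (1) to the measure $w(t/|z|)\,dt/t$, and integrate against $dx\,dz/|z|^n$. Polar coordinates and (6) give
$$\iint B\Big(\frac{D^b\nabla^ku}{C_0}\Big)d\mu\le\int_0^1E(t)\bigg(\int_{\mathbb R^n}w\Big(\frac t{|z|}\Big)\frac{dz}{|z|^n}\bigg)\frac{dt}t=|\mathbb S^{n-1}|\int_0^1E(t)\frac{dt}t\le|\mathbb S^{n-1}|.$$
By (2), $\|D^b\nabla^ku\|_{L^B(\mu)}\le C$. This proves Proposition 3, and with it Theorem 1. ∎

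## 3. The exact criterion and the optimal target

This section proves Theorem 2. It is not needed for Theorem 1.

Since $A(v)\le\tau$ if and only if $v\le A^{-1}(\tau)$, condition $(*)$ can be restated:
$$(*)\text{ holds}\quad\Longleftrightarrow\quad\Psi\le B^{-1}\text{ on }(0,\infty).\tag{11}$$
Indeed, $(*)$ with $v=A^{-1}(\tau)$ and $t=\max\{1,\tau\}^{-1/n}$ gives $B(\Psi(\tau))\le\tau$. Conversely, suppose that $\Psi\le B^{-1}$, and let $t,v$ be as in $(*)$. For every $\tau>0$ with $A(v)\le\tau\le t^{-n}$, we have $t^\sigma v\le\Psi(\tau)$, and hence $B(t^\sigma v)\le\tau$. Taking the infimum over such $\tau$ gives $(*)$.

### Proof of Theorem 2(i)

*Upper bound.* If $K<\infty$, the Young function $B_K=B(\cdot/K)$ has inverse $KB^{-1}\ge\Psi$. By (11) and Proposition 3,
$$\|u\|_{W^{r,B}}=K\|u\|_{W^{r,B_K}}\le CK\|u\|_{W^{s,A}}.$$

*Lower bound.* We test the embedding on the dilates of one function. First let $f\ge0$ be a nonzero element of $L^1(\nu)\cap L^\infty(\nu)$, for some measure $\nu$. Put $L=\max\{\|f\|_1,\|f\|_\infty\}$, and choose $\delta\in(0,1]$ with $\nu(\{f\ge\delta\})\ge\delta$. By convexity, for all $v\ge0$,
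$$A(\delta^2v)\le\delta A(\delta v)\le\int A(vf)\,d\nu\le A(Lv)\int\frac fL\,d\nu\le A(Lv).$$
Consequently, for every $\rho>0$,
$$\frac{\delta^2}{A^{-1}(\rho^{-n})}\le\|f\|_{L^A(\rho^n\nu)}\le\frac{L}{A^{-1}(\rho^{-n})}.\tag{12}$$

Fix a nonzero $\zeta\in C_c^\infty(\mathbb R^n)$. Then (12) applies to each $|\nabla^j\zeta|$ with Lebesgue measure. It also applies to $D^a\nabla^m\zeta$ with the measure $\mu$, because the $L^1$ and $L^\infty$ norms of $\nabla^m\zeta(\cdot+z)-\nabla^m\zeta$ are $O(\min\{|z|,1\})$.

Dilation by $\rho$ multiplies both measures by $\rho^n$. So, with $\tau=\rho^{-n}$,
$$\|\zeta(\cdot/\rho)\|_{W^{s,A}}\asymp\frac{\sum_{j=0}^m\rho^{-j}+\rho^{-s}}{A^{-1}(\tau)}\asymp\frac{\max\{1,\tau\}^{s/n}}{A^{-1}(\tau)},$$
where the implied constants depend only on $n$ and $s$. The same holds with $(r,B)$ in place of $(s,A)$. Therefore
$$\frac{\|\zeta(\cdot/\rho)\|_{W^{r,B}}}{\|\zeta(\cdot/\rho)\|_{W^{s,A}}}\ge\frac1C\,\frac{\Psi(\tau)}{B^{-1}(\tau)}.$$
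Taking the supremum over $\rho>0$ completes the proof. ∎

### Proof of Theorem 2(ii)

Let $A_*$ be the pointwise supremum of all Young functions $B$ that satisfy $(*)$. The function $A$ is one of them, so $A_*\ge A$. The supremum is convex and left-continuous, vanishes at $0$, and satisfies $(*)$. Taking $t=1$ in $(*)$ shows that $A_*=A$ on $[0,A^{-1}(1)]$. Hence $A_*$ is a Young function.

By Proposition 3, $W^{s,A}\to W^{r,A_*}$. It follows that $W^{s,A}\to W^{r,B}$ whenever $B\le A_*(c\,\cdot)$. Conversely, if $W^{s,A}\to W^{r,B}$, then $K<\infty$ and $B(\cdot/K)$ satisfies $(*)$. Thus $B\le A_*(K\,\cdot)$.

By (11) we have $\Psi\le A_*^{-1}$. Since $A_*^{-1}$ is nondecreasing, $\Phi\le A_*^{-1}$.

For the other bound, fix $\tau>0$. The function $A^{-1}(\rho)/\rho$ is nonincreasing by convexity, and hence so is $\Psi(\rho)/\rho$. Considering $\rho\le\tau$ and $\rho>\tau$ separately gives
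$$\Psi(\rho)\le\Phi(\tau)\Big(1+\frac\rho\tau\Big)\qquad\text{for all }\rho>0.$$
The right-hand side equals $B^{-1}(\rho)$ for the Young function $B(v)=\tau\,(v/\Phi(\tau)-1)_+$. By (11), this $B$ satisfies $(*)$. Hence $B\le A_*$, and $A_*^{-1}(\tau)\le B^{-1}(\tau)=2\Phi(\tau)$. ∎

### The borderline case

Let $0<\sigma<n$ and $p=n/\sigma$. Let $A$ satisfy the hypothesis of Theorem 1, with $A(v)\asymp v^p(\log v)^\gamma$ for large $v$. Then $\Psi(\tau)\asymp(\log\tau)^{-\gamma/p}$ for large $\tau$.

The table compares the two targets for large $v$, up to constant factors in the argument. The middle column is from [3, Section 2], and the last follows from Theorem 2(ii).

| Range of $\gamma$ | $A_{n/\sigma}(v)$ | optimal $A_*(v)$ |
|---|---|---|
| $\gamma<0$ | $\exp\big(v^{p/(p-1-\gamma)}\big)$ | $\exp\big(v^{-p/\gamma}\big)$ |
| $0\le\gamma<p-1$ | $\exp\big(v^{p/(p-1-\gamma)}\big)$ | $\infty$ |
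| $\gamma=p-1$ | $\exp\exp\big(v^{p/(p-1)}\big)$ | $\infty$ |
| $\gamma>p-1$ | $\infty$ | $\infty$ |

Thus $A_{n/\sigma}$ is not optimal near infinity when $\gamma\le p-1$. The gain is a gain in the spaces themselves: by Theorem 2(i) with equal orders, $W^{r,A_{n/\sigma}}$ does not embed into $W^{r,A_*}$. For $\gamma=0$, the last column agrees with the classical Morrey embedding $W^{s,p}\to C^{k,b}$.
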